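\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Testing and Cheat-Sensitive Quantum Bit Commitment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum bit commitment protocol is given in which either party who gains
an advantage $\eps$ is caught with probability
$\Omega(\eps^2/\log^4(2/\eps))$. It exchanges four qubits on average. The
exponent $2$ is optimal, and in every protocol that exchanges a bounded
number of qubits one party can gain an advantage at no risk at all. This
answers a question of Aharonov, Ta-Shma, Vazirani and Yao.
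\end{abstract}

\section{Introduction}

The purpose of this paper is to find out how much security the two parties
to a quantum bit commitment (QBC) can obtain by testing each other. Yuen
\cite{yuen} argued informally that a protocol which prescribes a particular
entangled state, and tests for it, may escape the impossibility proofs
\cite{mayers,lochau,dariano}. In the standard model used here, testing cannot
give the full security he sought. One may still ask that every advantage
gained by either party carry a risk of being caught. This property, called
cheat sensitivity, was introduced by Hardy and Kent \cite{hk} and by Aharonov,
Ta-Shma, Vazirani and Yao \cite{atvy}. The latter asked whether it can be
achieved, and hoped for a risk polynomial in the advantage. To my knowledge,
even existence has remained open \cite{ishizaka}.

I show that a prescribed entangled state can be tested in a way that
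convinces both parties, and that this gives cheat sensitivity with the best
possible exponent. I also show that the same task is impossible when the
communication is bounded in advance. The two results together give a rigorous
instance of Yuen's general point, that an impossibility proof can fail just
outside the class of protocols for which it was formulated.

\section{Four Theorems on Cheat Detection}

Alice and Bob start in a product state and take turns sending messages over a
noiseless quantum channel. Each message has a finite dimension fixed in
advance, except in (iv) below. Local operations are unrestricted, so that
measurements, tests and private random numbers are included. The honest
procedures are public. There is a commit phase and an opening phase. The end
of each is announced and may come at a random time. A protocol is
\emph{finite} if the total number of messages is bounded.

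At the end Alice accepts or rejects, and Bob outputs a bit or rejects. If both
are honest and Alice commits to $b$, then with probability one the run ends,
Alice accepts and Bob outputs $b$. An honest party therefore rejects if the
other breaks off or makes an accusation. A run that never ends counts as a
rejection.

The \emph{risk} $\delta$ of a dishonest strategy is the probability that the
honest party rejects. Its \emph{gain} $\eps$ is defined as follows.
\begin{itemize}
\item Dishonest Bob: Alice commits to a uniform bit $b$. Before the opening,
Bob records a guess $g$. His gain is $2\Pr[g=b]-1$.
\item Dishonest Alice: after the commit phase she is given a uniform bit $g$.
Her gain is $2\Pr[\mbox{Bob outputs }g]-1$.
\end{itemize}
The protocol is \emph{cheat sensitive} if, for both parties, positive gain
implies positive risk. Logarithms are to base $2$. The following theorems will
be proved.

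\begin{enumerate}[(i)]
\item Nearly Quadratic Detection of Both Parties:

There is a protocol, using four qubits and five classical bits of
communication on average, in which every strategy of either party with risk at
most $\delta\in(0,1]$ has gain
\begin{equation}\label{main}
\eps\le 66\sqrt{\delta}\,\log^2(2/\delta).
\end{equation}
In particular it is cheat sensitive, and a gain $\eps>0$ entails risk
$\Omega(\eps^2/\log^4(2/\eps))$.

\item No Finite Cheat-Sensitive Protocol:

In every finite protocol, one party has a strategy with positive gain and zero
risk.

\item No Detection Better than Quadratic:

For every protocol, finite or not, and every $\eps\in(0,1/6]$, one party has a
strategy with gain at least $\eps$ and risk at most $6\eps^2$.

\item Five Messages of Infinite Dimension:

If messages may be infinite dimensional, there is a cheat-sensitive protocol
with at most five messages.
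\end{enumerate}

The closest earlier result to (i) is the bit escrow of \cite{atvy}. It catches
Alice with probability $\Omega(\eps^2)$ if she is the one tested, and likewise
Bob, but only one of them can be tested. Both \cite{atvy} and \cite{hk}
proposed to announce the bit first and then let a quantum game choose who is
tested, and \cite{hk} claimed cheat sensitivity for such a scheme. Ishizaka
\cite{ishizaka} showed that in these schemes a cheater can correlate the game
with the committed state and escape detection. He left the existence of
cheat-sensitive QBC, and of cheat-sensitive unbiased coin flipping, as open
problems. The protocol in (i) keeps this architecture and supplies a game for
which it works.

Theorem (ii) does not follow from \cite{mayers,lochau,dariano}, since a
cheat-sensitive protocol need not be concealing. The attacks in
\cite{ishizaka} and the bounds of He \cite{he} concern protocols of particular
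forms. A finite protocol protecting both parties was announced in \cite{jlm},
where binding is described for a committer who first fixes a value of the bit.
By (ii), it cannot be cheat sensitive against general strategies.

Concerning (iii), the question was raised in \cite{atvy}. Mochon
\cite{mochon04} excluded linear detection and conjectured that quadratic
detection cannot be beaten. The proof below is a short application of Kitaev's
inequality \cite{abdr,gw}. Finally, (i) and (iv) show that neither the bound
on the number of messages nor their finite dimension can be dropped from (ii).

\section{Cheat-Sensitive Quantum Bit Commitment}\label{sec:protocol}

Let $\sigma_x,\sigma_z$ be the Pauli matrices. For bits $a,b$ and integers
$k\ge1$, put
\begin{align*}
\ket{\Psi_b}&=\frac1{\sqrt2}\,\ket0_A\ket0_B
 +\frac12\,\ket1_A\big(\ket0+(-1)^b\ket1\big)_B,\\
\Phi_{k,a}&=\frac12\Big(I+\frac{(-1)^a}{k}\,\sigma_x
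 +\sqrt{1-k^{-2}}\;\sigma_z\Big).
\end{align*}
Each $\Phi_{k,a}$ is the projector onto a pure qubit state.

To commit to $b$, Alice prepares $\Psi_b$ and sends $B$ to Bob. To open, she
announces $b$, and the parties play the following rounds for $k=1,2,\dots$.
In odd rounds Alice is the \emph{dealer} and Bob the \emph{guesser}. In even
rounds the roles are exchanged.
\begin{enumerate}[(1)]
\item The dealer picks a uniform bit $a$ and sends a qubit in the state
$\Phi_{k,a}$.
\item The guesser sends a uniform bit $r$.
\item The dealer announces $a$. The guesser measures
$\{\Phi_{k,a},I-\Phi_{k,a}\}$ on the qubit and rejects on the second outcome.
\item If $r=a$, the next round begins. If $r\ne a$, the guesser hands over his
or her half of $\Psi_b$ and accepts. The dealer tests the pair with the
projector $\proj{\Psi_b}$ and accepts if it passes.
\end{enumerate}
When Bob accepts he outputs $b$. Honest parties never reject, and they play
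two rounds on average. This gives the communication stated in (i).

Steps (1)--(3) are Blum's coin flip \cite{blum} with a commitment to one of
two nonorthogonal states, as studied in \cite{sr}. Coin flips that detect one
of the two parties appear in \cite{atvy,colbeck}. Alternating chances to stop
occur in Mochon's Dip-Dip-Boom protocol \cite{mochon07}, and he noted in
\cite{mochon04} that a random length can defeat arguments made for a fixed
length.

The reason the protocol works can be put in words. Consider a cheater who
takes no risk. Let $w$ be the deviation of the honest party's half from its
prescribed state, weighted by the probability that the run is still going.
When the cheater guesses, he must keep the deviation out of the branch in
which he is tested. All of $w$ thus passes to the next round, while the
probability of continuing is roughly halved. When he deals, he cannot
influence the toss, so $w$ and this probability are both halved. Conditional
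on continuing, the deviation therefore roughly doubles every two rounds. Since
it is bounded, it must have been zero.

The proof uses one elementary inequality. For $\Omega\ge0$, a projector $\Pi$
with complement $\Pi^\perp$, and Hermitian $W$,
\begin{equation}\label{gentle}
\big|\tr(W\Omega)-\tr(\Pi W\Pi\,\Omega)\big|
\le2\|W\|\sqrt{\tr\Omega\cdot\tr(\Pi^\perp\Omega)} .
\end{equation}
To see this, write $W-\Pi W\Pi=\Pi^\perp W+\Pi W\Pi^\perp$ and apply the
Cauchy--Schwarz inequality to each term.

\begin{lemma}\label{audit}
Suppose that an honest party enters the rounds with a register $K$ in the
state $\rho$, arbitrarily correlated with the cheater. Suppose that the honest
party's test in step (4) is a projector $\Pi$ on $K\otimes L$, where $L$ is
the register handed over. Let $W$ be Hermitian on $K$, with $\|W\|\le1$ and
$\Pi(W\otimes I)\Pi=0$. If the honest party rejects with probability at most
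$\delta\in(0,1]$, then
\[
|\tr(W\rho)|\le22\sqrt\delta\,\log^2(2/\delta).
\]
\end{lemma}

\begin{proof}
We may assume that the cheater never breaks off. Sending arbitrary messages
instead does not change $\rho$ or increase the risk. Let $\rho_k$ be the
unnormalized state of $K$ on the event that round $k$ begins. Put
\[
q_k=\tr\rho_k,\qquad w_k=\tr(W\rho_k),
\]
and let $\delta_k$ be the probability of rejection in round $k$. Then
$\rho_1=\rho$, $|w_k|\le q_k$ and $\sum_k\delta_k\le\delta$.

\emph{The honest party deals.} The bit $a$ is independent of the past, and the
states $\Phi_{k,0},\Phi_{k,1}$ have trace distance $1/k$. The cheater
therefore guesses $a$ with probability at most $\frac12(1+1/k)$, and
\begin{equation}\label{qdeal}
q_{k+1}\le\frac{k+1}{2k}\,q_k .
\end{equation}
Let $\Omega$ be the unnormalized state of $K\otimes L$ just before the test in
step (4). Nothing has acted on $K$, so $\rho_k=\rho_{k+1}+\tr_L\Omega$. Also
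$\tr\Omega\le q_k$ and $\tr(\Pi^\perp\Omega)=\delta_k$. By \eqref{gentle},
\begin{equation}\label{wdeal}
|w_k-w_{k+1}|\le2\sqrt{q_k\delta_k}.
\end{equation}

\emph{The honest party guesses.} Let $\tau$ be the unnormalized state of $K$
and the qubit $C$ received in step (1). Given that the guess is $r$, let
$\tau_{r,a}$ be the part of this state on which the cheater announces $a$. The
cheater has no access to $K\otimes C$, so $\tau_{r,0}+\tau_{r,1}=\tau$ for
each $r$. Writing $\Phi_a$ for $\Phi_{k,a}$ acting on $C$, we have
\[
\delta_k=\frac12\sum_{r,a}\tr(\Phi_a^\perp\tau_{r,a}),\qquad
\rho_{k+1}=\frac12\sum_r\tr_C(\Phi_r\tau_{r,r}\Phi_r).
\]
Define $D_r=\frac12(I+(-1)^rk\sigma_x)$ on $C$. Then $D_0+D_1=I$ and
$\|D_r\|\le k$. Moreover $\Phi_aD_r\Phi_a$ equals $\Phi_a$ if $a=r$ and
vanishes otherwise. Hence
\[
w_k=\sum_{r,a}\tr\big[(W\otimes D_r)\tau_{r,a}\big],\qquad
2w_{k+1}=\sum_{r,a}\tr\big[(W\otimes\Phi_aD_r\Phi_a)\tau_{r,a}\big].
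\]
Apply \eqref{gentle} term by term, and then Cauchy--Schwarz with
$\sum_{r,a}\tr\tau_{r,a}=2q_k$. This gives
\begin{equation}\label{wguess}
|w_k-2w_{k+1}|\le2k\sqrt{2q_k\cdot2\delta_k}=4k\sqrt{q_k\delta_k}.
\end{equation}
Only $\|W\|\le1$ was used here. Taking $I$ in place of $W$ yields
\begin{equation}\label{qguess}
2q_{k+1}\le q_k+4k\sqrt{q_k\delta_k}
\le\big(\sqrt{q_k}+2k\sqrt{\delta_k}\big)^2 .
\end{equation}

\emph{The probability of continuing.} By \eqref{qdeal} and \eqref{qguess},
every round satisfies
\[
\sqrt{q_{k+1}}\le\sqrt{\frac{k+1}{2k}}\,
\big(\sqrt{q_k}+2k\sqrt{\delta_k}\big).
\]
For $u_k=\sqrt{2^{k-1}q_k/k}$ this reads
$u_{k+1}\le u_k+\sqrt{k2^{k+1}\delta_k}$, with $u_1=1$. Let $n\ge1$ be the
largest integer with $(n-1)2^{n+1}\delta\le1$. For $k\le n$, Cauchy--Schwarz
gives
\[
u_k\le1+\Big(\delta\sum_{j<n}j2^{j+1}\Big)^{1/2}\le2,
\qquad\mbox{so that}\qquad q_k\le8k\,2^{-k}.
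\]

\emph{The deviation.} Let $m_k$ count the rounds before round $k$ in which the
honest party guesses. The roles alternate, so $m_k\le k/2$. Put
$y_k=2^{m_k}w_k$. By \eqref{wdeal} and \eqref{wguess}, for $k<n$,
\[
|y_k-y_{k+1}|\le2^{k/2}\cdot4k\sqrt{q_k\delta_k}
\le8\sqrt2\,k^{3/2}\sqrt{\delta_k}.
\]
Also $|y_n|\le2^{n/2}q_n\le8n2^{-n/2}$. Since $\sum_{k<n}k^3\le n^4/4$, a last
use of Cauchy--Schwarz gives
\begin{equation}\label{telescope}
|\tr(W\rho)|=|y_1|\le6n^2\sqrt\delta+8n\,2^{-n/2}.
\end{equation}
By the maximality of $n$ we have $n2^{n+2}\delta>1$, so
$2^{-n/2}<2\sqrt{n\delta}$. The right side of \eqref{telescope} is thus at
most $22n^2\sqrt\delta$. Finally $n\le\log(2/\delta)$: this is clear for
$n=1$, and for $n\ge2$ we have $2^{n+1}\delta\le1$.
\end{proof}

\begin{proof}[Proof of (i)]
Let $K$ consist of the honest party's half of $\Psi_b$ and classical records
of the announced bit $b$ and of $g$. The record of $g$ is a device of the
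proof. It is never consulted, so adding it does not change the run. The test
is
\[
\Pi=\sum_{b,g}\proj{b,g}\otimes\proj{\Psi_b}.
\]

Suppose that Bob cheats. Since
$\bra{\Psi_b}\sigma_z\otimes I\ket{\Psi_b}=0$, the lemma applies to
\[
W=\sum_{b,g}(-1)^{b+g}\proj{b,g}\otimes\sigma_z .
\]
Let $x$ be the result that a measurement of $A$ in the basis $\ket0,\ket1$
would give. This measurement commutes with Bob's actions. Given $x=0$, the bit
$b$ is uniform and Bob receives $\ket0$ whatever its value. Thus
$\E[(-1)^{b+g}1_{x=0}]=0$, and
\[
\tr(W\rho)=\E\big[(-1)^{b+g}(2\cdot1_{x=0}-1)\big]
=-\E\big[(-1)^{b+g}\big]=-\eps .
\]
This proves \eqref{main} for Bob, with $22$ in place of $66$.

Suppose that Alice cheats. We may assume that she always announces a bit,
since doing so cannot lower her gain or raise her risk. Since
$\bra{\Psi_b}I\otimes\sigma_x\ket{\Psi_b}=(-1)^b/2$, the lemma applies to
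\[
W=\frac13\sum_{b,g}(-1)^g\proj{b,g}\otimes\big((-1)^bI-2\sigma_x\big).
\]
Alice sent $B$ before $g$ was drawn, so the state of $B$, averaged over $b$,
is independent of $g$. The terms with $\sigma_x$ therefore cancel, and
\[
3\tr(W\rho)=\E\big[(-1)^{b+g}\big]=2\Pr[b=g]-1\ge\eps .
\]
This proves \eqref{main} for Alice.

Letting $\delta\to0$ shows that zero risk allows no positive gain. For
$\eps>0$, \eqref{main} first gives $\delta=\Omega(\eps^4)$. Hence
$\log(2/\delta)=O(\log(2/\eps))$, and substituting this back gives
$\delta=\Omega(\eps^2/\log^4(2/\eps))$.
\end{proof}

For Alice the proof bounds $|\Pr[b=0\mid g=0]-\Pr[b=0\mid g=1]|$, which is the
measure of binding used in \cite{atvy}. By \eqref{qdeal}, the expected number
of rounds stays bounded against a cheater as well.

The same rounds check any prescribed entanglement. Let $\Pi=\proj\Psi$ for a
bipartite pure state $\Psi$ whose marginal on $K$ is $\rho_\Psi$. Apply the
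lemma to $W=\frac12(U-\tr(U\rho_\Psi)I)$ for Hermitian $U$ with $\|U\|\le1$.
Whichever party is honest, this gives
\[
\|\rho-\rho_\Psi\|_1\le44\sqrt\delta\,\log^2(2/\delta).
\]
This is the mutual verification of a shared state sought in \cite{ishizaka}.

\section{Two Impossibility Proofs}

Both proofs pass through Blum's coin flip \cite{blum}. Alice commits to a
uniform bit $b$, Bob sends a uniform bit $g$, and Alice opens. Each party
outputs $b\oplus g$ unless he or she rejects. Suppose that a cheater makes the
honest party output $0$ with probability $p$ and reject with probability
$\delta$. By the definitions, the same behavior is a QBC strategy with risk
$\delta$ and gain at least $2p-1$.

Theorem (ii) rests on the following lemma. The idea of following a product of
two local operators through the protocol is Kitaev's \cite{abdr}. Here it is
applied on the supports of the honest states, where his inequality becomes an
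identity.

\begin{lemma}\label{indep}
Consider a two-party protocol with a product initial state and finitely many
messages of finite dimension. Let $E$ be an event about Alice's output and $F$
an event about Bob's. Suppose that they are not independent in the honest run.
Then Bob can both raise and lower $\Pr[E]$, or Alice can both raise and lower
$\Pr[F]$. The cheater can do so while every output of the honest party that
had probability zero keeps probability zero.
\end{lemma}

\begin{proof}
Purify the initial states. Replace each honest operation by an isometry whose
environment stays in its owner's laboratory. This changes no output
probability against any opponent. In particular, the attacks below need no
access to the honest party's private random numbers.

Let $\psi_t$ be the honest pure state after $t$ messages. Let
$\alpha_t,\beta_t$ be its marginals and $A_t,B_t$ their supports. These have
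finite dimension, since a message multiplies the Schmidt rank by at most its
dimension.

Suppose that Alice sends message $t+1$, with space $M$. Her isometry restricts
to a map $V:A_t\to A_{t+1}\otimes M$. We have $\psi_{t+1}=(V\otimes I)\psi_t$
and $B_{t+1}\subseteq M\otimes B_t$. Define real linear maps between spaces of
Hermitian operators by
\begin{align*}
S&:\mathrm{Herm}(A_t)\to\mathrm{Herm}(A_{t+1}),
 & S(\Delta)&=\tr_M(V\Delta V^\dagger),\\
T&:\mathrm{Herm}(B_{t+1})\to\mathrm{Herm}(B_t),
 & T(\Delta)&=\tr_M\Delta .
\end{align*}
Then $S(\alpha_t)=\alpha_{t+1}$ and $T(\beta_{t+1})=\beta_t$. Starting from
$\cA_0=\cB_0=\{0\}$, define the subspaces
\[
\cA_{t+1}=S(\cA_t),\qquad \cB_{t+1}=T^{-1}(\cB_t).
\]
When Bob sends, exchange the roles. By symmetry, the two inductions below need
only treat a message from Alice.

\emph{First claim.} For $\Delta\in\cA_t$ and all sufficiently small real $s$,
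Bob can bring honest Alice into the state $\alpha_t+s\Delta$ while holding its
purification. The same holds for $\cB_t$ with the roles exchanged.

This is trivial for $t=0$. For $\Delta=S(\Delta')$ with $\Delta'\in\cA_t$, Bob
arranges $\alpha_t+s\Delta'$ and receives the message. Now let
$\Delta\in\cB_{t+1}$. The operator $\beta_{t+1}+s\Delta$ is positive for small
$|s|$, since $\beta_{t+1}$ is positive definite on $B_{t+1}$. Its marginal on
$B_t$ is $\beta_t+sT(\Delta)$, which Alice can arrange by induction. A
purification of $\beta_{t+1}+s\Delta$ also purifies this marginal. Alice can
therefore reach it by an isometry on her side, and then send $M$.

\emph{Second claim.} Let $X\in\mathrm{Herm}(A_t)$ and $Y\in\mathrm{Herm}(B_t)$
be orthogonal to $\cA_t$ and $\cB_t$ respectively, in the trace inner product.
Then, in the state $\psi_t$,
\begin{equation}\label{product}
\langle X\otimes Y\rangle=\langle X\rangle\langle Y\rangle .
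\end{equation}

This holds for the product state $\psi_0$. Take $X,Y$ at time $t+1$. The
operator $X'=S^*(X)=V^\dagger(X\otimes I_M)V$ is orthogonal to $\cA_t$. In
finite dimension,
\[
\big(T^{-1}(\cB_t)\big)^\perp=T^*(\cB_t^\perp).
\]
Hence $Y=P(I_M\otimes Y')P$ for some $Y'\perp\cB_t$, where $P$ projects onto
$B_{t+1}$. Since $I\otimes P$ fixes $\psi_{t+1}$, the expectations of
$X\otimes Y$, $X$ and $Y$ in $\psi_{t+1}$ equal those of $X'\otimes Y'$, $X'$
and $Y'$ in $\psi_t$. The claim follows by induction.

At the final time $N$, let $X$ and $Y$ be the measurement operators of $E$ and
$F$, compressed to $A_N$ and $B_N$. They violate \eqref{product}. So, up to
exchanging the parties, $\tr(X\Delta)\ne0$ for some $\Delta\in\cA_N$. By the
first claim Bob can change $\Pr[E]$ by $s\tr(X\Delta)$, with either sign of
$s$. Alice's state remains supported on $A_N$. The measurement operator of any
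output of honest probability zero vanishes on that subspace.
\end{proof}

\begin{proof}[Proof of (ii)]
In Blum's coin flip let $E$ and $F$ be the events that Alice and Bob,
respectively, output $0$. Then
$\Pr[E\mbox{ and }F]=\Pr[E]=\Pr[F]=1/2$, and rejection has probability zero.
Lemma \ref{indep} gives a strategy with $p>1/2$ and $\delta=0$.
\end{proof}

The lemma allows a bias in both directions, so it also excludes finite
cheat-sensitive \emph{weak} coin flipping. On the other hand, Blum's coin flip
built on Section \ref{sec:protocol} satisfies
$2p-1\le66\sqrt\delta\log^2(2/\delta)$ for either party and either outcome.
This answers the coin-flipping question of \cite{ishizaka}.

For (iii) we use Kitaev's inequality in the following form. In a finite
protocol, let $p^*(E)$ be the largest probability with which Bob can force an
event $E$ about honest Alice's output, and define $p^*(F)$ symmetrically. Then
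the honest run satisfies
\begin{equation}\label{kitaev}
\Pr[E\mbox{ and }F]\le p^*(E)\,p^*(F).
\end{equation}
Indeed, Gutoski and Watrous \cite{gw} represent such events by positive
operators $Q_E,Q_F$ whose inner product is the joint probability. They prove
that $Q_E\le p^*(E)R$, where $R$ represents some strategy of Alice. Taking the
inner product with $Q_F$ gives \eqref{kitaev}.

\begin{proof}[Proof of (iii)]
Put $s=3\eps\le1/2$. Cut Blum's coin flip off after $N$ messages, and count an
unfinished run as a rejection. Let each party then privately raise a flag with
probability $(1+s)/2$ on output $0$, with probability $(1-s)/2$ on output $1$,
and never on rejection. As $N\to\infty$, the honest probability that both
flags are raised tends to
\[
\frac{1+s^2}{4}>\Big(\frac{1+s^2/3}{2}\Big)^2 .
\]
For large $N$, then, \eqref{kitaev} shows that one party can force the other's
flag with probability at least $(1+s^2/3)/2$. For this strategy let $p$ be the
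probability of output $0$, let $d$ be that of rejection, and put
$\gamma=2p-1$. We obtain
\[
1+s^2/3\le(1+s)p+(1-s)(1-p-d)=1+s\gamma-(1-s)d .
\]
It follows that $\gamma\ge s/3=\eps$ and $d\le s\gamma/(1-s)\le6\eps\gamma$.

In the original protocol, the cheater uses this strategy with probability
$\eps/\gamma$, breaking off after $N$ messages. Otherwise he or she plays
honestly, with zero gain and zero risk. The total gain is at least $\eps$ and
the total risk at most $6\eps^2$.
\end{proof}

\section{Conclusion}

Testing a prescribed entangled state can expose every advantage of either
party, at a rate that is optimal up to a factor of order $\log^4(2/\eps)$.
Whether exactly quadratic detection is attainable remains open. If the protocol
is cut off after $n-1$ rounds and both parties then accept,
\eqref{telescope} shows that \eqref{main} acquires only the additive term
$24n2^{-n/2}$. The risk-free gain guaranteed by (ii) can thus be made
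exponentially small in the communication.

These guarantees are for a single execution over a noiseless channel, and the
constants are far from practical. They do not amount to the fully secure QBC
proposed in \cite{yuen}, which (iii) excludes in this model.

\section{A Protocol with Five Messages}

This section proves (iv). Consider the distribution
\[
P(i,j)=2^{-i-1}\cdot\binom ij2^{-i},\qquad 0\le j\le i .
\]
Its marginals are $P_1(i)=2^{-i-1}$ and $P_2(j)=2\cdot3^{-j-1}$. Given that
$j$ is even, its generating function is $8/(9-z^2)$. Given that $j$ is odd, it
is $8z/(9-z^2)$. Alice commits as in Section \ref{sec:protocol}, and the
opening is as follows.

\begin{enumerate}[(1)]
\item Alice announces $b$. In the same message she sends the second register
of $\sum_i\sqrt{P_1(i)}\,\ket{i,i}$.
\item Bob applies the isometry $\ket i\mapsto\sum_j\sqrt{P(j|i)}\,\ket{i,j,j}$
and returns the first two of these registers. The state is now
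\[
\sum_j\sqrt{P_2(j)}\,\ket{e_j}\ket j,\qquad
\ket{e_j}=\sum_i\sqrt{P(i|j)}\,\ket{i,i,j}.
\]
\item Alice tests that her three registers lie in the closed span of the
$e_j$. She measures the parity of $j$ and sends it with the three registers.
Bob tests that all four registers are in the honest pure state for this
parity. If the parity is even, Alice also encloses her half of $\Psi_b$, and
Bob tests the pair.
\item If the parity is odd, Bob sends his half of $\Psi_b$, and Alice tests
the pair.
\end{enumerate}
A party rejects if one of his or her tests fails. We first show that under any
strategy of zero risk the parity is even with probability $3/4$.

Suppose that Bob cheats. After step (2), Alice's state is supported on the
closed span of the $e_j$, with some diagonal weights $Q(j)$. Her first
register has not left her laboratory, so
\[
P_1(i)=\sum_{j\le i}Q(j)P(i|j)\qquad\mbox{for all }i .
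\]
This system is triangular with positive diagonal, and $P_2$ solves it. Hence
$Q=P_2$, which gives even parity with probability $3/4$.

Suppose that Alice cheats, and let $Q(i)$ be the diagonal of the state she
sends in step (1). The value $j$ that Bob keeps has generating function
\[
G(z)=\sum_iQ(i)\Big(\frac{1+z}{2}\Big)^i ,
\]
which is analytic and bounded by $1$ in the disc $|1+z|<2$. Let $p$ be the
probability that she announces even parity. Since she passes Bob's test with
certainty,
\[
G(z)=\frac{8\,\big(p+(1-p)z\big)}{9-z^2}
\]
for $|z|<1$, and hence throughout the larger disc. Boundedness as $z\to-3$
forces $p=3(1-p)$, that is, $p=3/4$.

Now let $K$, $\rho$, $\Pi$ and $W$ be as in the proof of (i). The register $K$
is untouched while the parity is produced. Conditioning on an outcome of any
measurement of $K$ only changes the cheater's initial state, and the risk of
failing the tests on the parity registers stays zero. The parity is therefore
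still even with probability $3/4$, so it is independent of $K$. Consequently,
in the branch where the cheater's half is tested, the unnormalized state of
$K$ is $\frac34\rho$ or $\frac14\rho$. That test is passed with certainty, so
\eqref{gentle} gives $\tr(W\rho)=0$. As in the proof of (i), the gain is then
at most zero. \qed

\end{document}
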